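\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Cap}{\operatorname{Cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Comparison with balls and the P\'olya--Szeg\H{o} capacity inequality}
\vskip 15pt
\begin{minipage}{0.92\textwidth}
{\bf Abstract}
We give a short proof of the theorem of Su, Sun and Xiong that, for $n\geq2$
and $n-2<p<n$, balls have the largest Riesz $p$-capacity among compact sets
in $\R^n$ of given $(n-2)$-capacity. The equality cases are included.
The proof rests on one comparison: where the capacitary potential of a set
agrees to first order with that of a ball, the ball has the smaller
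Laplacian. This follows from a sign argument, which needs no formula for
the Riesz equilibrium measure of a ball or for its exterior potential.
\end{minipage}
\end{center}
\vskip 15pt

\section{\bf Introduction}

A conjecture made by P\'olya and Szeg\H{o} in 1945
\cite[Conjecture~(1.3)]{PS45} says that disks have the largest electrostatic
capacity among planar compact sets of given logarithmic capacity:
\begin{equation}\label{PS}
\Cap_1(K)\leq\frac2\pi\Cap_0(K),\qquad K\subseteq\R^2 .
\end{equation}
They had obtained the constant $1$ in 1931 \cite{PS31}. For connected sets,
Szeg\H{o} \cite{Sz} later came within a factor $1.07$ of \eqref{PS}.

Both sides of \eqref{PS} belong to one family. Put $k_p(t)=t^{-p}$ for $p>0$
and $k_0(t)=-\log t$. If $K\subseteq\R^n$ is nonempty and compact, and
$\mathcal P(K)$ is the set of Borel probability measures on $K$, the
\emph{Riesz $p$-capacity} $\Cap_p(K)\geq0$ is determined by
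\[
k_p\big(\Cap_p(K)\big)=V_p(K):=\inf_{\mu\in\mathcal P(K)}
\iint k_p(|x-y|)\,d\mu(x)\,d\mu(y).
\]
The exponent $p=n-2$ gives Newtonian capacity for $n\geq3$ and logarithmic
capacity for $n=2$. A Borel set has zero $p$-capacity if all its nonempty
compact subsets do. Single points count as closed balls.

Clark and Laugesen \cite{CL-ratios,CL-toward} placed \eqref{PS} among a family
of conjectures on ratios of Riesz capacities. In 2026, Su, Sun and Xiong
\cite[Theorem~1.1]{SSX} proved the following theorem, in which
\[
c_{n,p}=\Big(\frac{\Gamma(\frac n2)}
{\Gamma(1+\frac p2)\Gamma(\frac{n-p}2)}\Big)^{\frac1p}
\]
is the $p$-capacity of the unit ball. The case $n=2$, $p=1$ is \eqref{PS}.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $n-2<p<n$. Every nonempty compact set $K\subseteq\R^n$
satisfies
\begin{equation}\label{main}
\Cap_p(K)\leq c_{n,p}\Cap_{n-2}(K).
\end{equation}
Equality holds exactly when $K$ contains a closed ball $B$ with
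$\Cap_{n-2}(K\setminus B)=0$.
\end{theorem}

The proof in \cite{SSX} starts from the explicit equilibrium measure and
potential of a ball. It derives a sharp moment inequality and converts it
into a gradient estimate. That estimate is matched with a differential
identity for the inverse incomplete beta function, and the result is a
superharmonic function of the Riesz potential of $K$. Tkachev \cite{Tk} had
earlier passed from a sharp moment inequality to subharmonicity for
exponential transforms of bounded densities.

Deng \cite{Deng} gave another proof of \eqref{main}, without classifying the
extremal sets. He extends the Newtonian potential of a smooth conductor to
$\R^{n+1}$, proves a gradient estimate there, and solves an ordinary
differential equation to build a supersolution of a weighted elliptic
equation. General compact sets are then reached by approximation.

We prove Theorem~\ref{thm:main} in full, with no gradient estimate, special
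function, extra dimension or approximation. The plane needs no separate
treatment. The second theorem of \cite{SSX}, on $\Cap_{n-2}/\Cap_0$ for
$n\geq4$, is an independent result and is not considered here.

The idea is as follows. Let $u_K$ be the $p$-capacitary potential of $K$, and
write that of the unit ball as $b(|x|)$. First, if $u_K$ and the potential
$u_B$ of some ball have the same value and gradient at $x$, then
$\Delta u_K(x)\geq\Delta u_B(x)$ (Lemma~\ref{lem:contact}). Second, the
function $k_{n-2}\circ b^{-1}$ turns every $u_B$ into a harmonic function, so
it turns $u_K$ into a subharmonic one (Lemma~\ref{lem:sub}). Finally, one
comparison with the $(n-2)$-equilibrium potential gives both the inequality
and the extremal sets.

We owe the outline to \cite{SSX}. Up to an affine change, $k_{n-2}\circ b^{-1}$
is their auxiliary function. The use of an inversion, the integration over
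concentric balls, and the concluding arguments with the $(n-2)$-equilibrium
potential are also adapted from that paper. The new step is
Lemma~\ref{lem:contact}, in which the capacitary measure of the matching ball
is subtracted \emph{before} anything is estimated. The quantity to be bounded
becomes an integral of nonnegative terms, and none of them has to be evaluated.

Section~\ref{sec:pre} records the classical facts that we use.
Section~\ref{sec:proof} contains the proof.

\section{\bf Preliminaries}\label{sec:pre}

From now on $n\geq2$ and $p\in(n-2,n)$ are fixed, and $k=k_{n-2}$. Thus
$k'<0$, $k'(t)=O(t^{1-n})$, and $k(|x|/r)$ is harmonic away from the origin
$o$ for every $r>0$. The closed ball with center $z$ and radius $r$ is
$B_z(r)$. The \emph{$q$-potential} of a measure $\mu$ is
$U_q^\mu(x)=\int k_q(|x-y|)\,d\mu(y)$. \emph{Quasi-everywhere} means outside a
Borel set of zero $(n-2)$-capacity. Capacities are monotone, translation
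invariant, and homogeneous of degree one.

The first lemma is Frostman's theorem together with the classical case of a
ball. See \cite[Chapter~II]{Landkof} and \cite[Chapter~4]{BHS}; the constant
$c_{n,p}$ is also recorded in \cite[Appendix~A]{CL-cont}.

\begin{lemma}\label{lem:facts}
Let $n-2\leq q<n$ and let $K$ be compact with $\Cap_q(K)>0$.

\noindent (1) The infimum $V_q(K)$ is attained by exactly one
$\mu\in\mathcal P(K)$, the \emph{$q$-equilibrium measure}. One has
$U_q^\mu\leq V_q(K)$ on $\R^n$, with equality on $K$ outside a Borel set of
zero $q$-capacity.

\noindent (2) If $K=B_z(r)$, then $U_q^\mu=V_q(K)$ at every point of $K$.
For $q=n-2$ the potential is $k(\max\{r,|x-z|\})$, so $\Cap_{n-2}(K)=r$.
Moreover, $\Cap_p(K)=c_{n,p}r$.
\end{lemma}

The numerical value of $c_{n,p}$ plays no role below.

When $\Cap_p(K)>0$, let $\eta_K$ be the $p$-equilibrium measure divided by
$V_p(K)$, and put $u_K=U_p^{\eta_K}$. Then $\eta_K$ has mass $\Cap_p(K)^p$,
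and $u_K\leq1$ on $\R^n$. For $x\notin\supp\eta_K$,
\begin{equation}\label{deriv}
\nabla u_K(x)=p\int\frac{y-x}{|y-x|^{p+2}}\,d\eta_K(y),\qquad
\Delta u_K(x)=\kappa\int\frac{d\eta_K(y)}{|y-x|^{p+2}},
\end{equation}
where $\kappa=p(p-n+2)>0$. In particular $u_K$ has no maximum off
$\supp\eta_K$, and so
\begin{equation}\label{strict}
0<u_K<1\quad\text{and}\quad\Delta u_K>0\qquad\text{on }\R^n\setminus\supp\eta_K.
\end{equation}
If $K\subseteq B_o(R)$, then clearly
\begin{equation}\label{far}
\frac{\Cap_p(K)^p}{(|x|+R)^p}\leq u_K(x)\leq\frac{\Cap_p(K)^p}{(|x|-R)^p}
\qquad\text{for }|x|>R.
\end{equation}

For a ball $B=B_z(r)$ with $r>0$, we have $u_B=1$ on $B$, so $\supp\eta_B=B$
by \eqref{strict}. By uniqueness and scaling, there is a single function $b$
on $[0,\infty)$ such that
\[
u_{B_z(r)}(x)=b(|x-z|/r),\qquad b=1\ \text{on }[0,1].
\]
On $(1,\infty)$ it is smooth, and $b'<0$ by the first formula in
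\eqref{deriv}. It is continuous at $1$, because potentials are lower
semicontinuous and $b\leq1$. It tends to $0$ at infinity by \eqref{far}.
Hence $b$ restricts to a decreasing diffeomorphism from $(1,\infty)$ onto
$(0,1)$, whose inverse we call $b^{-1}$. The substitution $s=|x-z|\,t$ gives
\begin{equation}\label{square}
\int_0^\infty\big(1-u_{B_z(s)}(x)\big)\,s\,ds=A\,|x-z|^2,
\end{equation}
where $A=\int_0^1(1-b(1/t))\,t\,dt$ is positive and finite.

We also need the \emph{generalized minimum principle}
(\cite[Theorem~4.2.21]{Helms}; see \cite[Theorem~3.6.9]{Ransford} for $n=2$):
if a superharmonic function on a bounded open set is bounded below, and its
lower limit is at least $c$ at quasi-every boundary point, then it is at
least $c$ throughout.

\begin{lemma}\label{lem:min}
Let $K$ be compact, and let $W\in C^2(\R^n\setminus K)$ be superharmonic and
bounded below on bounded sets. Suppose that $\liminf_{x\to x_0}W(x)\geq0$ for
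quasi-every $x_0\in\partial K$, and that $W(x)=O(|x|^{1-n})$ as
$|x|\to\infty$. Then $W$ vanishes outside some ball.
\end{lemma}

\begin{proof}
For large $R$, the minimum principle gives $W\geq-CR^{1-n}$ on
$\{|x|<R\}\setminus K$, with $C$ independent of $R$. Hence $W\geq0$.

For large $t$, let $M(t)$ be the mean of $W$ on the sphere $|x|=t$. Since
$\Delta W\leq0$, the function $t^{n-1}M'(t)$ is nonincreasing. If it were ever
negative, we would have $M(t)-M(2t)\geq ct^{2-n}$ for some $c>0$ and all large
$t$, contrary to $M(t)=O(t^{1-n})$. So $M$ is nondecreasing. It is also
nonnegative and tends to $0$. Therefore $M=0$, and $W=0$ on these spheres.
\end{proof}

\section{\bf Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In the next two lemmas, $K$ is a compact set with $\Cap_p(K)>0$.

\begin{lemma}\label{lem:contact}
Let $B$ be a closed ball of positive radius and let $x\notin K\cup B$. If
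$u_K(x)=u_B(x)$ and $\nabla u_K(x)=\nabla u_B(x)$, then
\[
\Delta u_K(x)\geq\Delta u_B(x).
\]
If equality holds, then $B\subseteq K$ and $\Cap_p(B)=\Cap_p(K)$.
\end{lemma}

\begin{proof}
Assume $x=o$, and put $f=u_K-u_B$. The inversion $y\mapsto y^*=y/|y|^2$ maps
$B$ onto a closed ball $B^*=B_z(r)$. Let $\tau$ be the image under this map of
the signed measure $|y|^{-p}\,d(\eta_K-\eta_B)(y)$. It is finite and compactly
supported. From $|w^*-y^*|=|w-y|/(|w||y|)$ we get
\begin{equation}\label{kelvin}
U_p^\tau(w^*)=|w|^pf(w),\qquad w\neq o.
\end{equation}
Since $\eta_B$ is carried by $B$, and $u_K\leq1=u_B$ on $B$,
\begin{equation}\label{signs}
\tau\geq0\ \text{ outside }B^*,\qquad U_p^\tau\leq0\ \text{ on }B^*.
\end{equation}
By \eqref{deriv}, the first three moments of $\tau$ are given by
\[
\int d\tau=f(o)=0,\qquad p\int\xi\,d\tau(\xi)=\nabla f(o)=0,\qquad
\kappa\int|\xi|^2\,d\tau(\xi)=\Delta f(o).
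\]
Consequently $\Delta f(o)=\kappa\int|\xi-z|^2\,d\tau(\xi)$.

As $\tau$ has total mass zero, Fubini's theorem gives, for each $s>0$,
\begin{equation}\label{D}
D(s):=\int\big(1-u_{B_z(s)}\big)\,d\tau=-\int U_p^\tau\,d\eta_{B_z(s)} .
\end{equation}
(The double integral converges absolutely, since $u_{B_z(s)}\leq1$.)
Now use \eqref{signs}. If $s\geq r$, then $1-u_{B_z(s)}$ is nonnegative and
vanishes on $B^*$, so the first expression shows that $D(s)\geq0$. If
$s\leq r$, then $\eta_{B_z(s)}$ is carried by $B^*$, so the second expression
shows that $D(s)\geq0$. Integrating and using \eqref{square}, we obtain
\[
\Delta f(o)=\frac{\kappa}{A}\int_0^\infty D(s)\,s\,ds\geq0 .
\]

Suppose $\Delta f(o)=0$. Since $b$ is continuous, so is $D$, and hence
$D(r)=0$. We read this in both forms of \eqref{D}. If $B\setminus K$ were
nonempty, then by \eqref{strict} and \eqref{kelvin}, $U_p^\tau$ would be
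negative on a nonempty relatively open subset of $B^*=\supp\eta_{B^*}$. That
would give $D(r)>0$. So $B\subseteq K$. Next, $1-u_{B^*}>0$ outside $B^*$, so
$\tau$ has no mass there. Thus the $p$-equilibrium measure of $K$ is carried
by $B$, and $V_p(B)\leq V_p(K)\leq V_p(B)$.
\end{proof}

On $\R^n\setminus K$, define the smooth function $\rho=b^{-1}\circ u_K>1$.
For $K=B_z(r)$ it is just $|x-z|/r$.

\begin{lemma}\label{lem:sub}
We have $\Delta(k\circ\rho)\geq0$ on $\R^n\setminus K$. If equality holds at
some point, then $K$ contains a closed ball with the same $p$-capacity as $K$.
\end{lemma}

\begin{proof}
Put $F=k\circ b^{-1}$. Then $F'>0$, $k\circ\rho=F\circ u_K$, and
\begin{equation}\label{chain}
\Delta(F\circ u_K)=F'(u_K)\,\Delta u_K+F''(u_K)\,|\nabla u_K|^2 .
\end{equation}
Fix $x\notin K$. If $\nabla u_K(x)=0$, then \eqref{chain} is positive at $x$
by \eqref{strict}. Otherwise $\nabla\rho(x)\neq0$, and we take $B=B_z(r)$ with
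\[
r=\frac1{|\nabla\rho(x)|},\qquad z=x-r^2\rho(x)\nabla\rho(x).
\]
The function $y\mapsto|y-z|/r$ has value $\rho(x)>1$ and gradient
$\nabla\rho(x)$ at $x$. Hence $x\notin B$, and $u_B$ has the same value and
gradient as $u_K$ at $x$. Moreover, $F(u_B(y))=k(|y-z|/r)$ is harmonic outside
$B$. Subtracting formula \eqref{chain} for $B$ from the same formula for $K$
leaves
\[
\Delta(k\circ\rho)(x)=F'(u_K(x))\,\big(\Delta u_K(x)-\Delta u_B(x)\big).
\]
Both assertions now follow from Lemma~\ref{lem:contact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Cap_p(K)=0$, then \eqref{main} holds. Equality then forces
$\Cap_{n-2}(K)=0$, and any point of $K$ serves as $B$. For the inequality and
the necessity of the equality condition, we may therefore rescale so that
$\Cap_p(K)=c_{n,p}$. Then $\Cap_{n-2}(K)>0$, because $k(t)\leq C(1+t^{-p})$
for all $t>0$. Let $\mu$ be the $(n-2)$-equilibrium measure of $K$.

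\smallskip
\textbf{Step 1.} \emph{If $\Cap_{n-2}(K)\leq1$, then $K$ contains a closed
ball of radius $1$.}

By Lemma~\ref{lem:sub}, the function
\[
W=U_{n-2}^\mu-k\circ\rho
\]
is superharmonic on $\R^n\setminus K$. Since $k\circ\rho<k(1)\leq V_{n-2}(K)$,
we have
\[
W\geq U_{n-2}^\mu-V_{n-2}(K).
\]
The right side is lower semicontinuous on $\R^n$, is bounded below on bounded
sets, and vanishes quasi-everywhere on $K$. So $W$ satisfies the lower bound
and the boundary condition of Lemma~\ref{lem:min}.

Choose $R$ with $K\subseteq B_o(R)$. We apply \eqref{far} to $K$ and to the
unit ball, which have the same $p$-capacity. As $u_K(x)=b(\rho(x))$, this gives
\[
|x|-R-1\leq\rho(x)\leq|x|+R+1\qquad\text{for }|x|>R .
\]
Hence $k(\rho(x))$ and $U_{n-2}^\mu(x)$ are both $k(|x|)+O(|x|^{1-n})$, and so
$W(x)=O(|x|^{1-n})$.

By Lemma~\ref{lem:min}, $W$ vanishes outside some ball, and $k\circ\rho$ is
harmonic there. By Lemma~\ref{lem:sub}, $K$ contains a closed ball of
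$p$-capacity $c_{n,p}$, that is, of radius $1$.

\smallskip
\textbf{Step 2.} \emph{The inequality and the equality cases.}

A set containing a unit ball has $(n-2)$-capacity at least $1$. So Step~1 rules
out $\Cap_{n-2}(K)<1$, which proves \eqref{main}.

If equality holds, then $\Cap_{n-2}(K)=1$, and Step~1 provides a unit ball
$B\subseteq K$. Since $V_{n-2}(B)=V_{n-2}(K)$, the $(n-2)$-equilibrium measure
of $B$ is also that of $K$. By Lemma~\ref{lem:facts}(2), its potential is less
than $V_{n-2}(K)$ at every point outside $B$. Thus
$\Cap_{n-2}(K\setminus B)=0$ by Lemma~\ref{lem:facts}(1).

Conversely, let $K$ be any compact set containing a closed ball $B$ with
$\Cap_{n-2}(K\setminus B)=0$. A measure in $\mathcal P(K)$ of finite
$(n-2)$-energy gives no mass to compact subsets of $K\setminus B$, so it is
carried by $B$. Hence $\Cap_{n-2}(K)=\Cap_{n-2}(B)$, and
\[
\Cap_p(K)\geq\Cap_p(B)=c_{n,p}\Cap_{n-2}(B)=c_{n,p}\Cap_{n-2}(K).
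\]
Together with \eqref{main}, this gives equality.
\end{proof}

\vskip10pt
\noindent\textbf{AI Use Statement.}
This note was written by an AI system. It is independent of the authors of
the works cited.

\begin{thebibliography}{99}

\bibitem{BHS} S. V. Borodachov, D. P. Hardin and E. B. Saff,
\emph{Discrete Energy on Rectifiable Sets}, Springer, 2019.

\bibitem{CL-ratios} C. Clark and R. S. Laugesen,
\emph{Maximizing Riesz capacity ratios: conjectures and theorems},
arXiv:2410.14809.

\bibitem{CL-cont} C. Clark and R. S. Laugesen,
\emph{Riesz capacity: monotonicity, continuity, diameter and volume},
Anal. Math. Phys. (2025).

\bibitem{CL-toward} C. Clark and R. S. Laugesen,
\emph{Toward P\'olya and Szeg\H{o}'s conjecture for logarithmic vs Newtonian
capacity}, arXiv:2609.35438.

\bibitem{Deng} Z. Deng,
\emph{A proof of a P\'olya--Szeg\H{o} conjecture: a PDE approach to capacity
inequalities}, arXiv:2611.26633.

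\bibitem{Helms} L. L. Helms, \emph{Potential Theory}, Universitext, Springer.

\bibitem{Landkof} N. S. Landkof,
\emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{PS31} G. P\'olya and G. Szeg\H{o},
\emph{\"Uber den transfiniten Durchmesser (Kapazit\"atskonstante) von ebenen
und r\"aumlichen Punktmengen}, J. Reine Angew. Math. \textbf{165} (1931), 4--49.

\bibitem{PS45} G. P\'olya and G. Szeg\H{o},
\emph{Inequalities for the capacity of a condenser},
Amer. J. Math. \textbf{67} (1945), 1--32.

\bibitem{Ransford} T. Ransford,
\emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{SSX} M. Su, Q. Sun and G. Xiong,
\emph{Sharp Riesz capacity inequalities and the P\'olya--Szeg\H{o} conjecture},
arXiv preprint, October 2026.

\bibitem{Sz} G. Szeg\H{o},
\emph{Relations between different capacity concepts}, in: Proceedings of the
Conference on Differential Equations, University of Maryland, 1956.

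\bibitem{Tk} V. G. Tkachev,
\emph{Subharmonicity of higher dimensional exponential transforms},
arXiv:0902.2742.

\end{thebibliography}

\end{document}
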